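\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\P}{{\mathbf P}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\cO}{{\mathcal O}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{Chords, tangents and lines on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that lines generate the Chow group of
1-cycles of an arbitrary cubic hypersurface of dimension at least 2
over an algebraically closed field. The proof applies the chord and
tangent construction to the generic point of a curve, and works in
every characteristic.

\medskip
\noindent{\sc R\'esum\'e.}
La construction par cordes et tangentes, appliqu\'ee au point
g\'en\'erique d'une courbe, fournit une preuve \'el\'ementaire de
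l'engendrement de $CH_1$ par les droites, pour une cubique arbitraire
de dimension au moins 2 sur un corps alg\'ebriquement clos de
caract\'eristique quelconque.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is an algebraically closed field and $X\subset\P^n_k$,
with $n\geq 3$, is the hypersurface defined by a nonzero cubic form
$F$. It may be singular, reducible or nonreduced. Chow groups $CH_r$
are indexed by dimension and have integer coefficients. Our subject is
the following result of Colliot-Th\'el\`ene \cite{CT}.

\begin{theo}\label{known}
If $k$ has characteristic zero, every 1-cycle on $X$ is rationally
equivalent to an integral combination of lines of $X$.
\end{theo}

For smooth $X$ the history is longer. Surfaces are classical.
Paranjape \cite[\S 4]{paranjape} treated fivefolds by projecting from
a plane. Shen \cite{shen} covered all $n\geq4$. He used secant lines to
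express $2C$ and $(2e-3)C$ in terms of lines, for a curve $C$ of degree
$e$ in general position, and deformation theory to reach general
position; see \cite{shen2} for other ground fields. The work of Tian
and Zong \cite{TZ} on Fano complete intersections applies when
$n\geq5$. The proof in \cite{CT}, which allows singularities, is an
induction on hyperplane sections. It depends on the Merkurjev--Suslin
theorem and on the classification of singular cubic surfaces.

The argument closest to ours is that of Mboro \cite[\S 1]{mboro}, who
studies cycles of any dimension on smooth cubics with $n\geq 4$, in
characteristic different from 2. He treats the triple of a cycle with
osculating lines, supplied by the Tsen--Lang theorem. For the double of
a cycle he resolves a unirational parametrization of degree 2, and uses
the blow-up formula, the Lefschetz theorem and a nodal hyperplane
section.

In this note we prove Theorem \ref{known} in all characteristics
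(Theorem \ref{main}) from a single relation: over the function field of
a curve, three collinear points of $X$ sweep out three 1-cycles whose
sum is a combination of lines (Proposition \ref{collinear}). This holds
without smoothness or general position. It then suffices to draw one
line (if $n=3$) or two lines (if $n\geq4$) through the generic point of
a given curve.

The use of an osculating line and of Tsen's theorem is taken from
Mboro, and Proposition \ref{collinear} extends his computation from a
triple point to any three collinear points. The other lines we draw are
familiar from the composition of points on cubics \cite{manin}. In
particular, Siksek \cite[\S 4]{siksek} uses the same tangent and the
same transversal to study the rational points of a cubic surface modulo
collinearity. Our contribution is to carry these constructions over to
1-cycles. One tangent line then replaces the second half of Mboro's
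argument, and singular cubics need no classification.

We take two classical theorems for granted, both valid in every
characteristic.

\smallskip
\emph{Tsen} \cite[Thm.~6.2.8]{GS}. Over the function field of a curve
over $k$, every quadratic form in at least three variables has a
nontrivial zero.

\smallskip
\emph{Cayley--Salmon} (\cite[V.4]{hartshorne}, \cite[Ch.~IV]{manin}).
A smooth cubic surface over $k$ contains two disjoint lines, and has a
plane section consisting of three lines.

\smallskip
From intersection theory we need the fact that $CH_2(\P^n)$ is
generated by the class of any plane \cite[Ex.~1.9.3]{fulton}, and the
homomorphism
$$i^*:CH_2(\P^n)\to CH_1(X)$$
of intersection with the Cartier divisor $X$ \cite[\S 2.6]{fulton}. For
an integral projective surface $S$ and a morphism $f:S\to\P^n$, the
projection formula \cite[Prop.~2.3(c)]{fulton} reads
\begin{equation}\label{proj}
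i^*f_*[S]=f_*[D]\quad\text{in } CH_1(X).
\end{equation}
Here $D$ is the divisor $f^*X$ if $f(S)\not\subset X$, and $D$ is any
Cartier divisor with $\cO_S(D)\simeq f^*\cO(3)$ if $f(S)\subset X$. In
both cases $f$ maps the support of $D$ into $X$.

We write $A$ for the quotient of $CH_1(X)$ by the subgroup generated by
the lines of $X$. The goal is to show that $A=0$.

\section{Collinear points of a cubic hypersurface over the function
field of a curve}

We first dispose of the cycles cut out on $X$ by surfaces of $\P^n$.

\begin{lem}\label{plane}
The hypersurface $X$ contains a line, and the map $CH_2(\P^n)\to A$
induced by $i^*$ is zero.
\end{lem}

\begin{proof}
The quadruples $(\Pi,L_1,L_2,L_3)$ formed by a plane $\Pi\subset\P^3$
and three lines of $\Pi$, not necessarily distinct, are parametrized by
a projective variety $T$. Let $u_j$ be an equation of $L_j$ in $\Pi$,
and let $\A^{20}$ be the space of cubic forms $G$ on $\P^3$. The
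condition
$$G|_\Pi\in k\cdot u_1u_2u_3$$
defines a closed subset of $\A^{20}\times T$. Its image in $\A^{20}$ is
closed, and by Cayley--Salmon it contains the dense open set of forms
defining smooth surfaces. So the image is all of $\A^{20}$.

Apply this to the restriction of $F$ to any $\P^3\subset\P^n$. The
resulting lines $L_j$ lie on $X$, and \eqref{proj} gives
$i^*[\Pi]=[L_1]+[L_2]+[L_3]$, whether or not $\Pi\subset X$. As $[\Pi]$
generates $CH_2(\P^n)$, the lemma follows.
\end{proof}

Let $B$ be a smooth connected projective curve over $k$, and let
$K=k(B)$. A point $x\in X(K)$ extends to a morphism $\tilde x:B\to X$.
Denote by $\langle x\rangle\in A$ the class of $\tilde x_*[B]$. If
$x\in X(k)$, or if $x\in L(K)$ for a line $L\subset X$ defined over
$k$, then $\tilde x_*[B]$ is zero or a multiple of $L$, and so
$\langle x\rangle=0$.

Call three points $x,y,z\in X(K)$, not necessarily distinct,
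\emph{collinear} if they lie on a $K$-line $\ell\subset\P^n_K$ such
that either $X_K$ cuts out the divisor $x+y+z$ on $\ell$, or
$\ell\subset X_K$.

\begin{prop}\label{collinear}
If $x,y,z\in X(K)$ are collinear, then
$\langle x\rangle+\langle y\rangle+\langle z\rangle=0$.
\end{prop}

\begin{proof}
The line $\ell$ is a $K$-point of the Grassmannian of lines of $\P^n$,
so it extends to a morphism from $B$ to the Grassmannian. Pulling back
the universal line, we get a $\P^1$-bundle $S\to B$ with generic fibre
$\ell$, and a morphism $f:S\to\P^n$ which maps each closed fibre $S_b$
isomorphically onto a line. The closures of $x,y,z$ in $S$ are sections
of $S\to B$, on which $f$ induces $\tilde x,\tilde y,\tilde z$. Let $E$
be the sum of these three sections.

We claim that in \eqref{proj} one can take
$$D=E+\sum_b m_bS_b,$$
where the sum is finite and only involves fibres with
$f(S_b)\subset X$. If $\ell\not\subset X_K$, the divisors $f^*X$ and
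$E$ agree on the generic fibre. Their difference is therefore a sum of
fibres, each of which is a component of $f^*X$ and so maps into $X$. If
$\ell\subset X_K$, then all of $S$ maps into $X$. The line bundle
$f^*\cO(3)\otimes\cO_S(-E)$ has degree zero on $\ell\simeq\P^1_K$, so
it is trivial on $\ell$. A trivialization is a rational section on $S$
whose divisor has the form $\sum m_bS_b$. This proves the claim.

Formula \eqref{proj} now reads
$$i^*f_*[S]=\tilde x_*[B]+\tilde y_*[B]+\tilde z_*[B]
+\sum_b m_b[f(S_b)].$$
The left side vanishes in $A$ by Lemma \ref{plane}, and the $f(S_b)$
that occur are lines of $X$.
\end{proof}

\section{One-cycles of a cubic hypersurface over an algebraically
closed field}

\begin{theo}\label{main}
For every cubic hypersurface $X\subset\P^n_k$ with $n\geq3$, over an
algebraically closed field $k$ of any characteristic, the lines of $X$
generate $CH_1(X)$.
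\end{theo}

\begin{proof}
Let $C\subset X$ be an integral curve which is not a line. Let $B$ be
its normalization, let $K=k(B)$, and let $x\in X(K)$ be the point given
by $B\to X$. The class of $C$ in $A$ is $\langle x\rangle$, and we must
show that it is zero. Since $C$ is not a line, $x$ lies on no line
defined over $k$; in particular $x\notin X(k)$.

We use the same letter for a point of $\P^n(K)$ and for a vector of
$K^{n+1}$ representing it. Put
$$P(u,v)=\sum_{j=0}^n v_j\,\frac{\partial F}{\partial X_j}(u).$$
This is quadratic in $u$ and linear in $v$. As $F(x)=0$, we have, for
every $v\in K^{n+1}$ and in every characteristic,
\begin{equation}\label{taylor}
F(sx+tv)=s^2t\,P(x,v)+st^2\,P(v,x)+t^3F(v).
\end{equation}

\smallskip
\emph{Suppose that $n=3$ and $X$ is smooth.} Take disjoint lines
$L,L'\subset X$. The corresponding subspaces of $K^4$ are
complementary, so $x$ lies on a line joining a point $y\in L(K)$ to a
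point $z\in L'(K)$. These are three distinct points of $X(K)$ on one
line, so they are collinear. Proposition \ref{collinear} gives
$\langle x\rangle=-\langle y\rangle-\langle z\rangle=0$.

\smallskip
\emph{Suppose that $n=3$ and $X$ is not smooth.} There is a point
$p\in X(k)$ at which all partial derivatives of $F$ vanish. By
\eqref{taylor}, $F(sx+tp)=s^2t\,P(x,p)$. Thus $x,p,p$ are collinear,
and $\langle x\rangle=-2\langle p\rangle=0$.

\smallskip
\emph{Suppose that $n\geq4$.} By Lemma \ref{plane} there is a line
$L\subset X$. The linear form $P(x,\cdot)$ vanishes at some point
$y\in L(K)$, and $y\neq x$. By \eqref{taylor},
$F(sx+ty)=st^2\,P(y,x)$. Thus $x,x,y$ are collinear, and
$$2\langle x\rangle=-\langle y\rangle=0.$$
Next, write $K^{n+1}=Kx\oplus W$. The kernel of $P(x,\cdot)$ on $W$ has
dimension at least $n-1\geq3$. By Tsen's theorem it contains a vector
$v\neq0$ at which the quadratic form $P(\cdot,x)$ vanishes. By
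\eqref{taylor}, $F(sx+tv)=t^3F(v)$. Thus $x,x,x$ are collinear, and
$$3\langle x\rangle=0.$$
Subtracting the two relations gives $\langle x\rangle=0$.
\end{proof}

\end{document}
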